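\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,esint,hyperref}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lm}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfi}[Th]{Definition}
\newtheorem{Rm}[Th]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar p}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Optimal estimates with critical Sobolev coefficients]{Optimal gradient estimates for elliptic equations and systems with critical Sobolev coefficients}
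\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L_A$ be a divergence-form elliptic system with $\|DA\|_{L^{n,s}}\le\eta$, whose skew-symmetric part may be unbounded. Lan recently bounded the constant in its $W^{1,p}$ estimate, $p\ge2$, by $C\exp(Cp+Cp^s\eta^s)$. We improve this to $Cp\exp(Cp^{s-1}\eta^s)$. The new bound is optimal jointly in $p$ and $\eta$, for systems when $p>2$ and for scalar equations when $p>n$. In the remaining case, scalar equations with $2<p\le n$, the growth in $\eta$ is only polynomial. We find the exact exponent: it is $\frac{n(p-2)}{p(n-2)}$ for $p<n$ and jumps to $\max\{s,1+s-\frac sn\}$ at $p=n$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Om\subset\R^n$ be a bounded domain and let $L_Au=\dv(ADu)$ be elliptic. For the problem
\begin{equation}\label{eq:dir}
 L_Au=\dv f\quad\text{in }\Om,\qquad u=0\quad\text{on }\p\Om,
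\end{equation}
write $T_Af=Du$, and let $\|T_A\|_p$ be the norm of $T_A$ on $L^p(\Om)$. With bounded measurable coefficients this norm is finite for $p$ near $2$, by Meyers~\cite{Mey}. With VMO coefficients and a sufficiently flat boundary it is finite for every $1<p<\infty$; see~\cite{DiF,BW}. The latter class contains the critical space $W^{1,n}$, studied by Miranda~\cite{Mir}, and the spaces $W^{1,(n,s)}$ with $s<\infty$. Derivatives that are small in $L^{n,\infty}$ were considered in~\cite{AT}.

The VMO theory gives no bound in terms of $\eta=\|DA\|_{L^{n,s}}$ alone. Such a bound is the main result of Lan~\cite[Thm.~2.3]{Lan}: with $\bp=\max(p,p')$,
\begin{equation}\label{eq:Lan}
 \|T_A\|_p\le C\exp\big(C\bp+C\bp^{\,s}\eta^s\big).
\end{equation}
For fixed $p$ and a suitable ellipticity constant, Lan also showed that exponential growth in $\eta^s$ occurs for scalar equations if $\bp>n$, and for systems of $n$ equations if $p\ne2$. Related quantitative estimates for the planar Beltrami equation are in~\cite{DGW}. As to the dependence on $p$, the admissible BMO seminorm and boundary Lipschitz constant have order $1/\bp$~\cite{BBDL}. Linear growth of $\|T_A\|_p$ follows from the weak type and sparse bounds in~\cite{DEK,SWW}, which assume a mean oscillation of order $|\log r|^{-2}$.

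Two questions remain. What is the correct dependence on $p$ in~\eqref{eq:Lan}? And is the exponential necessary for scalar equations when $\bp\le n$? We answer both. On a ball, for every ellipticity constant $\La>1$, the worst case of $\|T_A\|_p$ for a system of $m$ equations is as follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l}
 m\ge2,\ \bp>2,\quad\text{or}\quad m=1,\ \bp>n\ \ &\ \bp\,\exp\big(\Theta(\bp^{\,s-1}\eta^s)\big)\\ \hline
 m=1,\ \bp=n\ge3&\ \eta^{\max\{s,\,1+s-s/n\}+o(1)}\\ \hline
 m=1,\ 2<\bp<n&\ \eta^{\,n(\bp-2)/(\bp(n-2))+o(1)}
\end{array}
\]
The upper bounds hold without the $o(1)$. The last one needs only $DA\in L^{n,\infty}$, with no smallness. We do not determine the best constant inside the exponential.

For the first line we start, like Lan, from a reverse H\"older inequality for homogeneous solutions, obtained by an iteration of the kind used by Li~\cite{Li} and Nguyen~\cite{Ngu}. Its dependence on $\eta$ is already in~\cite[Cors.~3.5 and~4.4]{Lan}. We prove a version in which the flatness of the boundary varies with the scale, which is needed to let $p\to\infty$ on a fixed domain. The loss in~\eqref{eq:Lan} comes from a good-$\lambda$ argument, which raises the reverse H\"older constant to the power $p$. We use instead a Calder\'on--Zygmund decomposition adapted to the operator, in the spirit of~\cite{DM,BK} (see also~\cite{OSS}), and the constant then enters linearly.

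For scalar equations we use the real-variable method of~\cite{CP,Shen,AM}. On balls where $A$ oscillates substantially, we replace the comparison argument by Caccioppoli's inequality. This bounds $Du$ by $f$ and a product of maximal functions of $DA$ and $u$. Truncation then controls $u$ independently of $\eta$.

\section{Main results}
Let $n\ge2$, $m\ge1$, $\La\ge1$ and, unless stated otherwise, $1\le s<\infty$. We write $\Om_r(x)=\Om\cap B_r(x)$ and $d(x)=\dist(x,\p\Om)$. Functions on $\Om$ are extended by zero, and $\|v\|_{q,B}=(\fint_B|v|^q)^{1/q}$. The decreasing rearrangement of $v$ is $v^*$, and $\|v\|_{L^{q,s}}=\|t^{1/q}v^*(t)\|_{L^s(dt/t)}$.

\begin{Dfi}
The domain $\Om$ is \emph{$(\delta,t)$-Lipschitz} if for each $z\in\p\Om$, in suitable orthonormal coordinates, $\Om_t(z)=\{x\in B_t(z):x_n>\psi(x')\}$ with $\psi$ Lipschitz of constant at most $\delta$.
\end{Dfi}

Throughout, $\Om$ is bounded and is $(\delta(t),t)$-Lipschitz for all $0<t\le R_0$, where $\delta\colon(0,R_0]\to[0,\frac1{10}]$ is nondecreasing. For a real tensor $A=\{A^{\alpha\beta}_{ij}\}$, $1\le i,j\le m$, let $S$ and $K$ be its symmetric and skew-symmetric parts in $\alpha,\beta$. Set $\cB_A(u,\varphi)=\int_\Om A^{\alpha\beta}_{ij}\p_\beta u^j\p_\alpha\varphi^i$.

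\begin{Dfi}
A tensor $A\in W^{1,1}(\Om)$ is \emph{$\eta$-admissible} if
\[
 \|DA\|_{L^{n,s}(\Om)}\le\eta,\qquad |S^{\alpha\beta}_{ij}|\le\La,\qquad
 \cB_A(\varphi,\varphi)\ge\La^{-1}\|D\varphi\|_{L^2}^2\quad\forall\,\varphi\in C_c^\infty(\Om,\R^m).
\]
\end{Dfi}

These are the hypotheses of~\cite{Lan}. As explained in~\cite[Sec.~2]{Lan}, the div--curl lemma extends $\cB_A$ to a bounded form on $W^{1,p}_0\times W_0^{1,p'}$, and $S$ satisfies the Legendre--Hadamard condition with constant $\La^{-1}$. Adding a constant skew-symmetric tensor to $A$ does not change $\cB_A$. By Lax--Milgram, $\|T_A\|_2\le\La$. The adjoint of $T_A$ is $T_{A^*}$, where $(A^*)^{\alpha\beta}_{ij}=A^{\beta\alpha}_{ji}$ is again $\eta$-admissible.

\begin{Th}\label{th:sys}
There are $c_0,C_0>0$, depending only on $n,m,\La$, with the following property. Let $1<p<\infty$, and suppose
\[
 \Gamma_p:=\int_0^{R_0}\Big(\delta(t)-\frac{c_0}{\bp}\Big)_+\frac{dt}t<\infty .
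\]
If $A$ is $\eta$-admissible, then~\eqref{eq:dir} has a unique solution $u\in W_0^{1,p}(\Om,\R^m)$ for each $f\in L^p$, and
\begin{equation}\label{eq:main}
 \|Du\|_{L^p(\Om)}\le C\,\bp\,\exp\big(C_0\Gamma_p+C_1\bp^{\,s-1}\eta^s\big)\|f\|_{L^p(\Om)}.
\end{equation}
Here $C_1=C_1(n,m,\La,s)$, and $C$ depends in addition on $\diam(\Om)/R_0$.
\end{Th}

On a $(\delta,R_0)$-Lipschitz domain with $\delta\le c_0/\bp$, the setting of~\cite{Lan}, we have $\Gamma_p=0$. On a $C^{1,\mathrm{Dini}}$ domain, $\Gamma_p\le\Gamma_\infty:=\int_0^{R_0}\delta(t)\,dt/t<\infty$ for all $p$. In the latter case, for $s=1$, the proof also gives the weak type $(1,1)$ bound conjectured in~\cite[Rem.~2.4]{Lan}; see Remark~\ref{rm:weak}.

For $n\ge3$ and $\bp\le n$, define
\[
 \theta(p)=\frac{n(\bp-2)}{\bp\,(n-2)}\quad\text{if }\bp<n,\qquad
 \theta(p)=\max\Big\{s,\,1+s-\frac sn\Big\}\quad\text{if }\bp=n.
\]

\begin{Th}\label{th:sca}
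Let $m=1$, $n\ge3$, $\bp\le n$ and $\Gamma_{2n}<\infty$. Then every $\eta$-admissible $A$ satisfies
\[
 \|T_A\|_p\le C(1+\eta)^{\theta(p)},\qquad C=C(\Om,\La,p,s).
\]
When $\bp<n$, this also holds for $s=\infty$.
\end{Th}

The jump at $\bp=n$ is caused by the unbounded skew-symmetric part; see Remark~\ref{rm:bdd}. To state the optimality of both theorems, let $\cN_p(\eta)$ be the supremum of $\|T_A\|_p$ over all $\eta$-admissible $A$ on a ball. By scaling, it does not depend on the ball.

\begin{Th}\label{th:sharp}
Let $\La>1$. Set $p_c=n$ if $m=1$, and $p_c=2$ if $m\ge2$.
\begin{enumerate}
\item[(i)] For each $p_1>p_c$ there are $c,C>0$, depending only on $n,m,\La,s,p_1$, such that
\[
 c\,\bp\exp\big(c\,\bp^{\,s-1}\eta^s\big)\le\cN_p(\eta)\le C\,\bp\exp\big(C\bp^{\,s-1}\eta^s\big),\qquad\forall\,\bp\ge p_1,\ \forall\,\eta\ge0.
\]
\item[(ii)] If $m=1$ and $2<\bp\le n$, then $\displaystyle\lim_{\eta\to\infty}\frac{\log\cN_p(\eta)}{\log\eta}=\theta(p)$.
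\end{enumerate}
\end{Th}

Section~\ref{sec:loc} contains the local estimates. Theorems~\ref{th:sys} and~\ref{th:sca} are proved in Section~\ref{sec:glob}, and Theorem~\ref{th:sharp} in Section~\ref{sec:sharp}.

\section{Interior and boundary estimates}\label{sec:loc}
Let $A$ be $\eta$-admissible; we may assume $\eta>0$. Let $\M$ be the uncentered maximal operator over balls, and $\M_qv=(\M|v|^q)^{1/q}$. For $x\in\overline\Om$ and $r\le R_0/10$, set
\[
 \omega(x,r)=\Big(\fint_{\Om_r(x)}|A-(A)_{\Om_r(x)}|^{4n}\Big)^{\frac1{4n}},\qquad
 g=\M_{4n/5}(DA),\qquad \frac1a=\frac12-\frac1{4n},
\]
where $(A)_U$ is the average over $U$. By the maximal theorem in Lorentz spaces,
\[
 \|g\|_{L^{n,\infty}(\R^n)}+\|g\|_{L^{n,s}(\R^n)}\le C\eta .
\]

\subsection{On the oscillation of the coefficients}
The Sobolev--Poincar\'e inequality gives
\begin{equation}\label{eq:poin}
 \omega(x,r)\le Cr\|DA\|_{4n/5,B_{2r}(x)}\le Cr\inf_{B_{2r}(x)}g .
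\end{equation}
Near the boundary, one applies it after the shear $\Psi(x)=(x',x_n-\psi(x'))$, on the convex set $B_{1.1r}(\Psi(x))\cap\R^n_+$. The next proof uses Hedberg's splitting~\cite{Hed}.

\begin{Lm}\label{lm:sum}
Let $R\le R_0/20$, $r_0\le2R$ and $r_{j+1}\le r_j/2$. Let $x_j\in\overline\Om$ satisfy $|x_j-x|\le r_j$. Then
\[
 \sum_j\omega(x_j,r_j)\le C\eta\,V(x)^{1-1/s},\qquad V(x):=1+\log_+\frac{Rg(x)}\eta .
\]
\end{Lm}
\begin{proof}
By~\eqref{eq:poin}, $\omega(x_j,r_j)\le Cr_j\min\{g(x),g^*(|B_{r_j}|)\}$. By the first bound, the terms with $r_jg(x)\le\eta$ add up to at most $C\eta$. By the second, $\sum_j\omega(x_j,r_j)^s\le C\|g\|^s_{L^{n,s}}\le C\eta^s$. At most $CV(x)$ terms have $r_jg(x)>\eta$, and we apply H\"older's inequality to those.
\end{proof}

\begin{Lm}\label{lm:cacc}
Let $B=B_r(x)$, and let $u\in W_0^{1,2}(\Om)$ solve $L_Au=\dv f$ in $\Om\cap B$. Let $b=0$, or let $b\in\R^m$ be arbitrary if $B\subset\Om$. Then, with $C=C(n,m,\La)$,
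\[
 \|Du\|_{2,\frac34B}\le C\|f\|_{2,B}+C\big(1+\omega(x,r)\big)r^{-1}\|u-b\|_{a,B}.
\]
\end{Lm}
\begin{proof}
We may assume $(K)_{\Om\cap B}=0$, so that $\|A\|_{4n,B}\le C(1+\omega(x,r))$. Take a standard cut-off $\chi\in C_c^\infty(B)$ equal to $1$ on $\frac34B$. Put $v=u-b$, $X=D(\chi v)$ and $Y=v\otimes D\chi$. The identity
\[
 \cB_A(\chi v,\chi v)=\cB_A(u,\chi^2v)+\int(AY\cdot X-AX\cdot Y+AY\cdot Y)
\]
holds for smooth $u$, and in general by density. Since $\cB_A(u,\chi^2v)=\int\chi f\cdot(X+Y)$, coercivity gives $\|X\|_{2,B}\le C\|f\|_{2,B}+C\|(1+|A|)Y\|_{2,B}$. We conclude by H\"older's inequality.
\end{proof}

\subsection{Reverse H\"older inequality}
Let $w\in W_0^{1,2}(\Om)$ solve $L_Aw=0$ in $\Om_r(x)$, where $r\le R_0/10$. We treat two cases together. For $t\le r$, define
\[
\begin{array}{llll}
 \text{(I)}& B_r(x)\subset\Om:&\Phi(t)=t^{-1}\inf_{b\in\R^m}\|w-b\|_{a,B_t(x)},&\ep(t)=\omega(x,t);\\[2pt]
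 \text{(B)}& x\in\p\Om:&\Phi(t)=t^{-1}\|w\|_{a,B_t(x)},&\ep(t)=\omega(x,t)+\delta(2t).
\end{array}
\]

\begin{Lm}\label{lm:iter}
There are $\rho\in(0,\frac18]$ and $C_0$, depending only on $n,m,\La$, such that in both cases
\[
 \Phi(\rho^Jr)\le C_0\exp\Big(C_0\sum_{0\le j<J}\ep(\rho^jr)\Big)\Phi(r),\qquad\forall\,J\ge0.
\]
\end{Lm}
\begin{proof}
In case (I), a \emph{model} is an affine map $\ell$, and $[\ell]=|D\ell|$. In case (B), it is a map $\ell=\xi d$ on $\Om$ with $\xi\in\R^m$, and $[\ell]=|\xi|$. The quantity
\[
 M(t)=\inf_\ell\big([\ell]+(\rho t)^{-1}\|w-\ell\|_{a,B_t(x)}\big)
\]
is comparable to $\Phi(t)$, with constants depending on $n,m,\rho$. It therefore suffices to show that, for a suitable $\rho$,
\begin{equation}\label{eq:step}
 M(\rho t)\le(1+C\ep(t))M(t).
\end{equation}
Normalize $x=0$ and $t=1$, and write $\ep=\ep(1)$. If $\ep\ge1$, then~\eqref{eq:step} follows from the trivial bound $\Phi(\rho)\le C_\rho\Phi(1)$.

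Let $\ep<1$. Fix a model $\ell$, and put $e=\|w-\ell\|_{a,B_1}$ and $\mu=[\ell]+e$. Lemma~\ref{lm:cacc} gives $\|Dw\|_{2,B_{3/4}}\le C\mu$. Assume $(K)_{\Om_1}=0$, and set $\bar S=(S)_{\Om_1}$.

Consider case (B), and pass to the coordinates $y=\Psi(x)$ of the chart on $B_2$. Then $|D\Psi-I|\le\ep$ and $|d-y_n|\le C\ep$ on $\Om_1$. The transformed coefficients $\widetilde A$ satisfy $\|\widetilde A-\bar S\|_{L^{4n}(B_{2/3}^+)}\le C\ep$. Since $\Psi^{-1}(B_{2/3}^+)\subset\Om_{3/4}$, in these coordinates
\[
 L_{\bar S}w=\dv F\ \text{ in }B_{2/3}^+,\qquad F=(\bar S-\widetilde A)Dw,\qquad\|F\|_{L^{a'}(B_{2/3}^+)}\le C\ep\mu.
\]
Fix a smooth domain $U$ with $B_{1/2}^+\subset U\subset B_{2/3}^+$, and solve $L_{\bar S}v=\dv F$ with $v\in W_0^{1,a'}(U)$. The constant-coefficient theory~\cite{ADN,DK} and Sobolev's inequality give $\|v\|_{L^a(U)}\le C\ep\mu$. The function $h=w-v-\xi y_n$ solves $L_{\bar S}h=0$ in $B^+_{1/2}$ and vanishes on the flat boundary. Hence $\|h\|_{C^2(B^+_{1/4})}\le C(e+\ep\mu)$.

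Let $\xi'=\p_nh(0)$ and $\ell'=(\xi+\xi')d$. Then
\[
 w-\ell'=(h-\xi'y_n)+v+(\xi+\xi')(y_n-d).
\]
Since $\Psi(\Om_\rho)\subset B_{2\rho}^+$, Taylor's formula gives $C_*=C_*(n,m,\La)\ge4$ such that
\[
 [\ell']\le[\ell]+C_*e+C\ep\mu,\qquad \rho^{-1}\|w-\ell'\|_{a,B_\rho}\le C_*\rho e+C_\rho\ep\mu .
\]
In case (I) the same inequalities hold with no change of coordinates. There we take $U=B_{1/2}$ and $h=w-v-\ell$, and $\ell'-\ell$ is the first-order Taylor polynomial of $h$ at $0$.

Choosing $\rho=1/(2C_*)$, we obtain $M(\rho)\le[\ell]+\rho^{-1}e+C\ep\mu$. Taking the infimum over $\ell$ proves~\eqref{eq:step}.
\end{proof}

From now on, $c_0=1/(12C_0)$.

\begin{Prop}\label{pr:RH}
Suppose $\Gamma_p<\infty$, and let $q=3\bp$, $x_0\in\overline\Om$ and $R>0$. If $w\in W_0^{1,2}(\Om)$ solves $L_Aw=0$ in $\Om_{4R}(x_0)$, then
\begin{equation}\label{eq:RH}
 \|Dw\|_{q,B_R(x_0)}\le N\|Dw\|_{2,B_{4R}(x_0)},
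\end{equation}
where $N=C\exp(C_0\Gamma_p+C_1\bp^{\,s-1}\eta^s)\ge1$ and the constants are as in Theorem~\ref{th:sys}.
\end{Prop}
\begin{proof}
First let $R\le R_0/20$. For $x\in\Om_R(x_0)$, put $r=\min\{d(x),R\}$. At almost every $x$ the function $w$ is differentiable in the $L^a$ sense. At such a point, letting $J\to\infty$ in case (I) gives
\[
 |Dw(x)|\le C\exp\Big(C_0\sum_{j\ge0}\omega(x,\rho^jr)\Big)\,r^{-1}\inf_b\|w-b\|_{a,B_r(x)}.
\]
If $r=R$, then $r^{-1}\inf_b\|w-b\|_{a,B_r(x)}\le C\|Dw\|_{2,B_{4R}(x_0)}$. If $r<R$, take $z\in\p\Om$ with $|x-z|=r$. Put $r_j=2\rho^jR$, and let $J$ be the last index with $r_J\ge2r$. Case (B) gives
\[
 r^{-1}\|w\|_{a,B_r(x)}\le Cr_J^{-1}\|w\|_{a,B_{r_J}(z)}
 \le C\exp\Big(C_0\sum_{j<J}\big(\omega(z,r_j)+\delta(2r_j)\big)\Big)\|Dw\|_{2,B_{2R}(z)}.
\]
Here we used the Sobolev--Poincar\'e inequality, since $w$ vanishes on a fixed portion of $B_{2R}(z)\subset B_{4R}(x_0)$. By Lemma~\ref{lm:sum} and the monotonicity of $\delta$, in either case
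\begin{equation}\label{eq:point}
 |Dw(x)|\le C\exp\Big(C\eta V(x)^{1-1/s}+C_0\int_r^R\delta(t)\frac{dt}t\Big)\|Dw\|_{2,B_{4R}(x_0)}.
\end{equation}
Young's inequality gives $2qC\eta V^{1-1/s}\le(2qC\eta)^s+V$. Since $\int_{B_R(x_0)}g\le C\eta R^{n-1}$, we have $\fint_{B_R(x_0)}e^V\le C$. Moreover, by the choice of $c_0$,
\[
 \exp\Big(2qC_0\int_r^R\delta(t)\frac{dt}t\Big)\le e^{2qC_0\Gamma_p}\Big(\frac Rr\Big)^{1/2},
 \qquad\int_{\Om_R(x_0)}\Big(\frac Rr\Big)^{1/2}dx\le CR^n .
\]
We raise~\eqref{eq:point} to the power $q$ and integrate. The Cauchy--Schwarz inequality then gives~\eqref{eq:RH}.

For $R_0/20<R\le\diam\Om$, cover $\Om_R(x_0)$ by boundedly many balls of radius $R_0/40$ centered in it. For $R>\diam\Om$, we have $w=0$.
\end{proof}

\section{Global estimates}\label{sec:glob}
\subsection{Systems}
\begin{Lm}\label{lm:CZ}
Let $2<q\le\infty$ and $N\ge1$. Suppose~\eqref{eq:RH} holds for $A^*$, for all $x_0$, $R$ and $w$. Then for $f\in L^2(\Om)$ and $\mu>0$, with $C=C(n,\La)$,
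\begin{equation}\label{eq:dist}
 |\{|T_Af|>N\mu\}|\le\frac C{\mu^{q'}}\int_{\{|f|>\mu/2\}}|f|^{q'}+\frac C{\mu^2}\int_{\{|f|\le\mu\}}|f|^2 .
\end{equation}
\end{Lm}
\begin{proof}
The measure of the open set $O=\{\M_{q'}f>\mu\}$ is bounded by the first term on the right. Decompose $O$ into Whitney cubes $Q$ with $10\diam Q\le\dist(Q,O^c)\le C\diam Q$. Then $\|f\|_{q',Q}\le C\mu$. For each $Q$ meeting $\Om$, let $B_Q$ be a ball of radius $4\diam Q$ centered in $Q\cap\Om$. These balls lie in $O$ and have bounded overlap.

Let $W_Q$ be the space of $w\in W^{1,2}_0(\Om)$ with $L_{A^*}w=0$ in $\Om\cap B_Q$. By~\eqref{eq:RH},
\[
 \Big|\int_Qf\cdot Dw\Big|\le CN\mu|Q|^{1/2}\|Dw\|_{L^2(B_Q)},\qquad\forall\,w\in W_Q .
\]
The Hahn--Banach and Riesz theorems give $f_Q$, vanishing outside $\Om\cap B_Q$, such that
\[
 \|f_Q\|_{L^2}\le CN\mu|Q|^{1/2},\qquad\int(f\one_Q-f_Q)\cdot Dw=0\quad\forall\,w\in W_Q.
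\]
If $h\in L^2(\Om)$ vanishes on $B_Q$, then $T_{A^*}h=Dw$ with $w\in W_Q$. Thus $\int T_A(f\one_Q-f_Q)\cdot h=0$. In other words, $T_A(f\one_Q-f_Q)=0$ outside $B_Q$.

Summing in $L^2$, we find $T_Af=T_A\tilde f$ outside $O$, where $\tilde f=f\one_{O^c}+\sum_Qf_Q$. Since
\[
 \|\tilde f\|_{L^2}^2\le\int_{\{|f|\le\mu\}}|f|^2+CN^2\mu^2|O|,
\]
Chebyshev's inequality and $\|T_A\|_2\le\La$ prove~\eqref{eq:dist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sys}]
Let $1<p\le2$, $q=3\bp$ and $r=\min(p,\frac32)$, so that $r-q'\ge c/\bp$. Proposition~\ref{pr:RH} applies to $A^*$. Multiplying~\eqref{eq:dist} by $r\mu^{r-1}$ and integrating gives
\[
 \|T_Af\|_{L^r}^r\le CN^r\Big(\frac1{r-q'}+\frac1{2-r}\Big)\|f\|_{L^r}^r .
\]
Hence $\|T_A\|_p\le C\bp N$, after interpolation with $L^2$ if $p>\frac32$. Duality gives the same bound for $p>2$. Thus $L_A\colon W_0^{1,p}\to W^{-1,p}$ is an isomorphism for $p\ge2$. For $p<2$ it is the adjoint of the isomorphism $L_{A^*}\colon W_0^{1,p'}\to W^{-1,p'}$.
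\end{proof}

\begin{Rm}\label{rm:weak}
If $s=1$ and $\Gamma_\infty<\infty$, then~\eqref{eq:point} gives~\eqref{eq:RH} with $q=\infty$. Lemma~\ref{lm:CZ} then yields $\|T_Af\|_{L^{1,\infty}}\le C\exp(C_0\Gamma_\infty+C_1\eta)\|f\|_{L^1}$ for $f\in L^2(\Om)$.
\end{Rm}

\subsection{Scalar equations}
Let $m=1$, $n\ge3$ and $\Gamma_{2n}<\infty$. Note that $a\le\frac{12}5$. In the next two lemmas $s<\infty$, $f$ is bounded and $u$ solves~\eqref{eq:dir}, so $Du\in L^{2n}$ by Theorem~\ref{th:sys}. The constants in these lemmas depend only on $\Om$ and $\La$.

\begin{Lm}\label{lm:key}
Let $X=L^p(\R^n)$ with $n-\frac14\le p\le n$, or $X=L^{p,\infty}(\R^n)$ with $n\le p\le\frac{3n}2$. Then
\[
 \|Du\|_X\le C\|f\|_X+C\|g\,\M_au\|_X .
\]
\end{Lm}
\begin{proof}
We use the following case of~\cite[Thm.~3.1]{AM}. Let $F,H\ge0$. Suppose that on each cube $Q$ we have $F\le F_Q+R_Q$, where $F_Q,R_Q\ge0$ and
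\begin{equation}\label{eq:AM}
 \fint_QF_Q\le\inf_QH,\qquad\|R_Q\|_{n,Q}\le b\inf_Q\M F .
\end{equation}
Then for $\lambda>0$, $0<\gamma<1$ and $\tau\ge\tau_0(n,b)$,
\[
 |\{\M F>\tau\lambda,\ H\le\gamma\lambda\}|\le C(n,b)\,(\tau^{-n}+\gamma/\tau)\,|\{\M F>\lambda\}|.
\]
Since $p/2\le3n/4$, it follows that $\|F^{1/2}\|_X\le C(n,b)\|H^{1/2}\|_X$ whenever $(\M F)^{1/2}\in X$.

For $\ep\in(0,1)$, we verify~\eqref{eq:AM} with $b$ and $C$ independent of $\ep$ and
\[
 F=|Du|^2,\qquad H^{1/2}=C\big(\M_2f+\ep\,\M_a(Du)+\ep^{-1}g\,\M_au\big).
\]
We may assume that $Q$ contains a point $x\in\Om$. Let $r=4\diam Q$ and $B=B_r(x)$.

If $r>R_0/10$, take $F_Q=F$ and $R_Q=0$, and use $\|T_A\|_2\le\La$.

If $r\le R_0/10$ and $\omega(x,r)>\ep$, make the same choice. By~\eqref{eq:poin},
\[
 \frac{1+\omega(x,r)}r\le\frac{2\omega(x,r)}{\ep r}\le\frac C\ep\inf_Bg,
\]
so~\eqref{eq:AM} follows from Lemma~\ref{lm:cacc}.

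If $r\le R_0/10$ and $\omega(x,r)\le\ep$, let $\bar A$ and $\bar S$ be the averages over $\Om\cap B$. Let $v\in W_0^{1,2}(\Om\cap B)$ solve
\[
 L_{\bar S}v=L_{\bar S}u=\dv\big(f+(\bar A-A)Du\big)\quad\text{in }\Om\cap B.
\]
The two forms of the right side give $\|Dv\|_{2,B}\le C\|Du\|_{2,B}$ and $\|Dv\|_{2,B}\le C\|f\|_{2,B}+C\ep\|Du\|_{a,B}$. Proposition~\ref{pr:RH} for the constant matrix $\bar S$ gives $\|D(u-v)\|_{2n,Q}\le C\|Du\|_{2,B}$. We take $F_Q=2|Dv|^2$ and $R_Q=2|D(u-v)|^2$.

The operators $\M_2$ and $\M_a$ are bounded on $X$ uniformly, because $p\ge\frac{11}4$. For small $\ep$ the term $\ep\M_a(Du)$ can be absorbed.
\end{proof}

The next lemma is a discrete form of the classical level-set argument; compare~\cite{Tal}.

\begin{Lm}\label{lm:level}
Let $t_j=2^{-j}|\Om|$ and $\lambda_j=u^*(t_j)$, so that $\lambda_0=0$. There are disjoint sets $E_j$ with $|E_j|\le t_j$ and
\[
 \lambda_{j+1}-\lambda_j\le Ct_j^{\frac1n-\frac12}\|f\|_{L^2(E_j)},\qquad\forall\,j\ge0.
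\]
\end{Lm}
\begin{proof}
Set $E_j=\{\lambda_j<|u|<\lambda_{j+1}\}$ and $v=\min\{(|u|-\lambda_j)_+,\lambda_{j+1}-\lambda_j\}$. Test the equation with $v\sgn u$. The integrals converge absolutely and $KDu\cdot Du=0$, so $\|Du\|_{L^2(E_j)}\le\La\|f\|_{L^2(E_j)}$. Since $|\{|u|\ge\lambda_{j+1}\}|\ge t_{j+1}$, Sobolev's inequality gives
\[
 (\lambda_{j+1}-\lambda_j)\,t_{j+1}^{1-1/n}\le C\|Dv\|_{L^1}\le Ct_j^{1/2}\|f\|_{L^2(E_j)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sca}]
By duality and the $L^2$ bound, it suffices to consider $2<p\le n$.

\emph{The case $p<n$.} First let $s<\infty$, and suppose $|f|\le\one_E$. Lemma~\ref{lm:level} gives
\[
 \|u\|_{L^\infty}\le C\sum_jt_j^{\frac1n-\frac12}\min(t_j,|E|)^{\frac12}\le C|E|^{\frac1n}.
\]
By Lemma~\ref{lm:key}, $\|Du\|_{L^{n,\infty}}\le C(1+\|DA\|_{L^{n,\infty}})|E|^{1/n}$. We interpolate this restricted weak type bound with $\|T_A\|_2\le\La$; see~\cite[Thm.~1.4.19]{Gra}. Since $\frac1p=\frac{1-\theta(p)}2+\frac{\theta(p)}n$, we obtain
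\begin{equation}\label{eq:weakn}
 \|T_A\|_p\le C(\Om,\La,p)\,(1+\|DA\|_{L^{n,\infty}})^{\theta(p)} .
\end{equation}

Now let $s=\infty$. Take the usual approximation $A_k=\sum_i\zeta_iA_{i,k}\in C^\infty(\overline\Om)$. Here $\{\zeta_i\}$ is a fixed partition of unity, and $A_{i,k}$ is a mollified inward translate of $A$. These are averages of values of $A$, so the pointwise bounds on $S$ persist. Also $A_k\to A$ in $L^r$ for every $r<\infty$. Because $\sum_iD\zeta_i=0$, we have $\|DA_k\|_{L^{n,\infty}}\le C\eta+o(1)$. We apply~\eqref{eq:weakn} to $A_k$ and take a weak limit of the solutions in $W_0^{1,p}$.

\emph{The case $p=n$.} Let $n-\frac14\le q<n$, and put
\[
 \sigma=\frac1q-\frac1n\le\frac1{33},\qquad\bar s=\max(s,n),\qquad\frac1r=\frac1q-\frac1{\bar s}.
\]
Lemma~\ref{lm:level} and H\"older's inequality give $t_j^\sigma\lambda_j\le C\sum_{i<j}2^{-\sigma(j-i)}\|f\|_{L^q(E_i)}$. By Young's convolution inequality,
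\[
 \|t^\sigma u^*\|_{L^r(dt/t)}\le C\|(t_j^\sigma\lambda_j)_j\|_{\ell^r}\le C\sigma^{-(1-1/\bar s)}\|f\|_{L^q},
\]
with $C$ independent of $q$. The same bound holds with $\M_au$ in place of $u$, since $\frac1a-\sigma\ge\frac13$ and
\[
 (\M_au)^*(t)\le C\Big(\frac1t\int_0^t(u^*)^a\Big)^{1/a}\le C\sum_{i\ge1}2^{-i/a}u^*(2^{-i}t).
\]
The Hardy--Littlewood and H\"older inequalities give $\|g\,\M_au\|_{L^q}\le\|g\|_{L^{n,\bar s}}\|t^\sigma(\M_au)^*\|_{L^r(dt/t)}$. Lemma~\ref{lm:key} therefore implies
\[
 \|T_A\|_q\le C(1+\eta)\,\sigma^{-(1-1/\bar s)}.
\]
We interpolate with $\|T_A\|_{2n}\le Ce^{C\eta^s}$ by the Riesz--Thorin theorem. At the exponent $n$, the endpoint $2n$ has weight at most $2n\sigma$. Hence
\[
 \|T_A\|_n\le C(1+\eta)\,\sigma^{-(1-1/\bar s)}e^{C\sigma\eta^s}.
\]
The choice $\sigma=c(1+\eta)^{-s}$ gives the exponent $1+s-s/\bar s=\theta(n)$.
\end{proof}

\begin{Rm}\label{rm:bdd}
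If $|A|\le\La$, then $\|T_A\|_n\le C(1+\eta)$. Indeed, the De Giorgi--Nash theory gives $q\in(n,\frac{3n}2]$ with $[u]_{C^{1-n/q}(\overline\Om)}\le C\|f\|_{L^q}$. When $\omega(x,r)>\ep$, Lemma~\ref{lm:cacc} gives $\|Du\|_{2,Q}\le C\|f\|_{2,B}+Cr^{-n/q}\|f\|_{L^q}$, and $r^{-1}\le C\ep^{-1}\inf_Bg$. So $g\,\M_au$ can be replaced by $g^{n/q}\|f\|_{L^q}$ in Lemma~\ref{lm:key}. Thus $T_A$ has weak type $(q,q)$ with norm at most $C(1+\eta)^{n/q}$, and we interpolate with $L^2$.
\end{Rm}

\section{Sharpness of the estimates}\label{sec:sharp}
Adding uncoupled Laplace equations shows that a lower bound for $\cN_p$ with $m$ equations holds for all larger $m$. We use repeatedly that
\begin{equation}\label{eq:log}
 \big\||x|^{-1}\one_{\{r_1<|x|<r_2\}}\big\|_{L^{n,s}}\le C\big(1+\log(r_2/r_1)\big)^{1/s}.
\end{equation}
In this section $r=|x|$, $t=\log r$ and $z=x_1/r$.

\subsection{Large exponents}
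We use radial coefficients of Meyers' type~\cite{Mey}, as in~\cite[Prop.~5.1]{Lan}, but with amplitude of order $1/p$.

\begin{Prop}\label{pr:large}
Let $m=1$ and $\La>1$. There are $p_2,c>0$ such that $\cN_p(\eta)\ge cp\exp(cp^{s-1}\eta^s)$ for all $p\ge p_2$ and $\eta\ge0$.
\end{Prop}
\begin{proof}
For $A=I+b(t)(I-x\otimes x/r^2)$ on $B_1$, we have
\[
 L_A(x_1v(t))=x_1r^{-2}\big(v''+nv'-(n-1)bv\big).
\]
Let $h(t)=p\,h_0(t/p)$, where $h_0$ is smooth, vanishes near $0$, and equals $1$ on $(-\infty,-1]$. Given $L\ge1$, choose $\chi\in C_c^\infty(-p-L-2,-p)$ with $0\le\chi\le1$ and $\|\chi\|_{C^2}\le C$, equal to $1$ on an interval of length $L$. Put
\[
 \phi(t)=\frac{2n}p\int_t^0\chi,\qquad b=\frac{\phi''+(\phi')^2+n\phi'}{n-1},\qquad u=x_1he^\phi .
\]
Then $|b|+|b'|\le C/p$. By~\eqref{eq:log}, for large $p$ the matrix $A$ is $C_2p^{-1}L^{1/s}$-admissible. Moreover,
\[
 L_Au=x_1r^{-2}(h''+nh')=\dv f,\qquad f=\frac{x_1x}{r^2}\int_{-\infty}^te^{(n-1)(\tau-t)}(h''+nh')(\tau)\,d\tau,
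\]
and $|f|\le C$. For $t<-p-L-2$ we have $|Du|\ge pe^{2nL/p}$. Hence $\|T_A\|_p\ge cpe^{nL/p}$.

If $p\eta\ge C_2$, take $L=(p\eta/C_2)^s$. Otherwise $p^{s-1}\eta^s\le C$, and the choice $\phi=0$ gives $\cN_p(\eta)\ge cp$.
\end{proof}

\subsection{Scalar equations}
All the remaining examples have $S=I$. For $\kappa=\kappa(t,z)$, set
\[
 K[\kappa]^{\alpha\beta}=\frac\kappa r(x_\alpha\delta_{\beta1}-\delta_{\alpha1}x_\beta),\qquad Y\kappa=(n-1)z\kappa-(1-z^2)\p_z\kappa .
\]
With $k_1=\kappa/r$, the drift $\p_\alpha K[\kappa]^{\alpha\beta}$ is the vector $(x\cdot Dk_1+(n-1)k_1)e_1-(\p_1k_1)x$. On functions of $(t,z)$ we have $r\p_1=z\p_t+(1-z^2)\p_z$, and therefore
\begin{equation}\label{eq:op}
 r^2L_{I+K[\kappa]}=\p_t^2+(n-2+Y\kappa)\p_t+\Delta_S+\big(\p_t\kappa+(n-2)\kappa\big)(1-z^2)\p_z,
\end{equation}
where $\Delta_S=(1-z^2)\p_z^2-(n-1)z\p_z$.

Write $y=z^2-1/n$ and $x_*=\frac32e_1$. If $\kappa=k(t)z$, then $Y\kappa=nky$, and the operator commutes with the reflection $x_1\mapsto-x_1$. Call a function \emph{odd-positive} if it is odd in $x_1$ and nonnegative for $x_1>0$. Suppose $L_A$ has this symmetry on a ball centered at $0$, $u$ vanishes on the boundary, and $-L_Au$ is odd-positive. Then $u$ is odd-positive, by uniqueness and the maximum principle on the half-ball.

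The first construction preserves most of the oscillation of $u$ near a plane of codimension two. Planar drifts of this hyperbolic kind are used in the counterexamples of~\cite{SSSZ}.

\begin{Lm}\label{lm:plane}
Fix $\gamma\in(0,1)$. For small $\ep>0$ there is a smooth skew-symmetric $K_\ep$, supported in $B_1$ and with the reflection symmetry above, such that
\[
 \|DK_\ep\|_{L^{n,s}}\le C\ep^{\frac2n-1}\quad(n\ge3),\qquad\|DK_\ep\|_{L^{2,s}}\le C|\log\ep|^{1/s}\quad(n=2),
\]
and every odd-positive solution of $L_{I+K_\ep}u=0$ in $B_2$ satisfies
\[
 \|Du\|_{L^p(B_1)}\ge c\,\ep^{\gamma-1+2/p}\,u(x_*).
\]
The constants do not depend on $\ep$.
\end{Lm}
\begin{proof}
Write $x=(x_1,x_2,x'')$ and $\varrho=|(x_1,x_2)|$, and let $k=26/\gamma$. Let the only nonzero entries be $K_\ep^{21}=-K_\ep^{12}=k\chi\,x_1x_2/\varrho^2$. Here $\chi$ is a standard cut-off, even in $x_1$, supported in $B_1\cap\{\varrho>\ep/2\}$ and equal to $1$ on $B_{3/4}\cap\{\varrho\ge\ep\}$. Then $|K_\ep|\le C$ and $|DK_\ep|\le C/(\ep+\varrho)$. So $(DK_\ep)^*(\tau)\le C/(\ep+\sqrt\tau)$, which gives the Lorentz bounds.

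Let $\zeta>0$ and $\lambda$ be the first Dirichlet eigenfunction and eigenvalue of $\{|x''|<\frac12\}$, with $\zeta=1$ and $\lambda=0$ if $n=2$. Fix $\varrho_0\le\frac14$ with $\lambda\varrho_0^2\le1$. On $U=\{x_1>|x_2|,\ \ep<\varrho<\varrho_0,\ |x''|<\frac12\}$, put
\[
 \hat y=\frac{x_1^2}{\varrho^2}-\frac12,\qquad G=\sinh\Big(\gamma\log\frac\varrho\ep\Big),\qquad v=G\hat y^2\zeta .
\]
We use~\eqref{eq:op} in dimension two, where $\Delta_S\hat y^2=2-16\hat y^2$. As a function of $\log\varrho$, $G$ satisfies $G''\ge0$ and $G'\ge\gamma G$. Hence
\[
 \varrho^2L_{I+K_\ep}v\ge G\zeta\,(2-17\hat y^2+52\hat y^3)\ge0,
\]
as one sees by separating $\hat y\le\frac13$ from $\hat y\ge\frac13$.

The function $v$ vanishes on $\p U$ except where $\varrho=\varrho_0$. There $v\le C\ep^{-\gamma}$, while $u\ge cu(x_*)$ by Moser's Harnack inequality. By comparison, $u\ge c\ep^\gamma u(x_*)v$ in $U$. In particular, $u\ge c\ep^\gamma u(x_*)$ on $\{x_1=2\ep,\ |x_2|\le\ep,\ |x''|\le\frac14\}$. Since $u=0$ for $x_1=0$, integrating $\p_1u$ and using H\"older's inequality proves the claim.
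\end{proof}

The second construction, for $n\ge3$, preserves the oscillation near a point over exponentially many scales. The angular drift pushes toward the poles $z=\pm1$. This is an analogue, for skew-symmetric coefficients, of the two-well mechanism behind Guerra's exponentially small H\"older exponents~\cite{Gue}.

Let $k\ge6n^2$, $\nu=e^{-k/12}$ and $L\ge5$. Fix a smooth nondecreasing $\chi$ with $\chi=0$ for $t\le1$ and $\chi=1$ for $t\ge2$. On the ball $\{t<2L\}$, set
\[
 A=I+K[k\chi(t)z]+K',\qquad f=-\sgn(x_1)\frac x{r^2}\cdot\frac{1-e^{-(n-2)(t-L)_+}}{n-2},
\]
where $K'$ is either $0$ or a matrix $K_\ep$ from Lemma~\ref{lm:plane}. Then $-\dv f=\sgn(x_1)r^{-2}\one_{\{t>L\}}$, and
\begin{equation}\label{eq:data}
 \|D(A-K')\|_{L^{n,s}}\le CkL^{1/s},\qquad\|f\|_{L^n}\le CL^{1/n},\qquad\|f\|_{L^p}\le C_pe^{-(1-n/p)L}\quad(p>n).
\end{equation}

\begin{Lm}\label{lm:cone}
Let $u$ solve~\eqref{eq:dir} with these data, and set $E=k^{-1}Le^{-2\nu L}$. Then
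\[
 u(x_*)\ge cE,\qquad\|Du\|_{L^n}\ge cEL^{1/n},\qquad\|Du\|_{L^p}\ge cE\quad(p>n),
\]
where $c$ does not depend on $k$, $L$ or $K'$.
\end{Lm}
\begin{proof}
The solution is odd-positive. We work in the cone $\mathcal C=\{z>n^{-1/2}\}$, where $y>0$. For $t\ge2$, put
\[
 \phi=1-e^{-ky/4},\qquad G=e^{\nu(t-2)}-e^{-(t-2)}.
\]
Then $G''+(n-2)G'\ge0$ and $G'\ge\nu G\ge0$. By~\eqref{eq:op},
\[
 r^2L_A(G\phi)\ge G\Big\{nky\nu\phi+\frac k2e^{-ky/4}\Big[\Big(n-\frac52\Big)kz^2(1-z^2)-ny\Big]\Big\}.
\]
If $z^2\le\frac23$, the square bracket is at least $\frac k{6n}-n\ge0$. If $z^2\ge\frac23$, then $y\ge\frac13$, so $\phi\ge\frac12$ and $e^{-ky/4}\le\nu$. In both cases $L_A(G\phi)\ge0$.

Choose a smooth $h$ with $0\le h\le1$, $h=1$ for $t\le L$, $h(2L)=0$ and $|h'|+|h''|\le C/L$. Then $hG\phi$ vanishes on the boundary of $\mathcal C\cap\{2<t<2L\}$, and in this set
\[
 r^2L_A(hG\phi)\ge\big(2G'h'+Gh''+(n-2+nky)Gh'\big)\phi\ge-CE^{-1}\one_{\{t>L\}} .
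\]
The comparison principle gives $u\ge cEhG\phi$. Since $\phi\ge y/2$,
\begin{equation}\label{eq:low}
 u\ge cEy\qquad\text{in }\mathcal C\cap\{3\le t\le L\}.
\end{equation}
The odd function $u$ has mean zero on each shell $\{j<t<j+1\}$. For $3\le j\le L-1$, Poincar\'e's inequality and~\eqref{eq:low} show that the $L^p$ norm of $Du$ on this shell is at least $cEe^{-j(1-n/p)}$. This proves both gradient bounds.

Finally, $v=(e^{2t}-e^{-nt})y$ is harmonic, and the drift terms in~\eqref{eq:op} applied to $v$ are nonnegative in $\mathcal C\cap\{0<t<3\}$. In this set $K'=0$, so $L_Av\ge0$. By~\eqref{eq:low} and comparison, $u\ge cEv$ there, in particular at $x_*$.
\end{proof}

\subsection{Systems of two equations}
Unbounded solutions of elliptic systems go back to De Giorgi~\cite{DG}, and Frehse~\cite{Fre} gave an example with two real equations. We need one whose symmetric part is the Laplacian.

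\begin{Lm}\label{lm:two}
Let $n\ge3$ and $1-\frac n2<\gamma<0$. There are polynomials $\kappa_{11}$, $\kappa_{12}=\kappa_{21}$, $\kappa_{22}$ in $z$ such that $w=(r^\gamma z,r^\gamma)\in W^{1,2}(B_1,\R^2)$ solves $L_Aw=0$ in $B_1$, where $A_{ij}=\delta_{ij}I+K[\kappa_{ij}]$. Moreover, $A\xi\cdot\xi=|\xi|^2$ for all $\xi\in\R^{2\times n}$.
\end{Lm}
\begin{proof}
The last assertion holds because $K[\kappa_{ij}]^{\alpha\beta}$ is symmetric in $i,j$ and skew-symmetric in $\alpha,\beta$. Put $\lambda=\gamma(\gamma+n-2)$ and $Z\kappa=(n-2)(1-z^2)\kappa+\gamma zY\kappa$. By~\eqref{eq:op}, away from the origin the system reads
\begin{equation}\label{eq:poly}
 \gamma Y\kappa_{12}=(n-1-\lambda)z-Z\kappa_{11},\qquad\gamma Y\kappa_{22}=-\lambda-Z\kappa_{12}.
\end{equation}
Let $\langle\cdot\rangle$ be the average over the unit sphere. Its density in $z$ is proportional to $(1-z^2)^{(n-3)/2}$, so integration by parts gives $\langle\phi Y\kappa\rangle=\langle(1-z^2)\phi'\kappa\rangle$. Since $Y$ raises degrees by exactly one, it maps the polynomials onto the polynomials of mean zero. We also obtain
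\[
 \langle Z\kappa\rangle=(n-2+\gamma)\langle(1-z^2)\kappa\rangle,\qquad\langle zZ\kappa\rangle=(n-2+2\gamma)\langle z(1-z^2)\kappa\rangle .
\]
Take $\kappa_{11}=bz$ with $b\in\R$. The first right side in~\eqref{eq:poly} is odd, so the first equation determines $\kappa_{12}$. Multiplying it by $z$ and averaging gives
\[
 \gamma\langle(1-z^2)\kappa_{12}\rangle=\frac{n-1-\lambda}n-b(n-2+2\gamma)\langle z^2(1-z^2)\rangle .
\]
Since $n-2+2\gamma>0$, we can choose $b$ so that $\langle(1-z^2)\kappa_{12}\rangle=-\gamma$. The second right side in~\eqref{eq:poly} then has mean zero and determines $\kappa_{22}$. The flux $ADw$ is homogeneous of degree $\gamma-1>1-n$, so the equation holds across the origin.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}
On a ball $\Gamma_\infty<\infty$, so the upper bounds follow from Theorems~\ref{th:sys} and~\ref{th:sca}. For the lower bounds we may assume $p>2$, since $\cN_p=\cN_{p'}$. Note that $\cN_p(\eta)$ is nondecreasing in $\eta$, and that $\cN_p\ge1$ because $T_I$ is a projection.

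\emph{Step 1: $m=1$, and $n=2$ or $p<n$.} On $B_3$, solve $-L_{I+K_\ep}u=F$ with zero boundary values, where $F\in C_c^\infty(B_3\setminus\overline{B_2})$ is fixed, nonzero and odd-positive. Comparison with the solution of $-\Delta u_0=F$ in $\{1<r<3,\ x_1>0\}$ with zero boundary values gives $u(x_*)\ge c$. By Lemma~\ref{lm:plane},
\[
 \|T_{I+K_\ep}\|_p\ge c\,\ep^{-(1-2/p-\gamma)}.
\]
If $n=2$, choosing $\gamma<1-2/p$ gives
\begin{equation}\label{eq:exp}
 \cN_p(\eta)\ge c_p\exp(c_p\eta^s),\qquad\forall\,\eta\ge0.
\end{equation}
If $n\ge3$, take $\eta=C\ep^{2/n-1}$. The lower limit in (ii) is then at least $\frac n{n-2}(1-\frac2p-\gamma)$. Letting $\gamma\to0$ proves (ii) for $p<n$.

\emph{Step 2: $m=1$ and $p=n\ge3$.} In Lemma~\ref{lm:cone}, take $L$ large and $k=12\log L$. Then $\nu=1/L$ and $E\ge cL/\log L$. Let $\eta=CL^{1/s}\log L$. With $K'=0$, Lemma~\ref{lm:cone} and~\eqref{eq:data} give $\cN_n(\eta)\ge cE=\eta^{s+o(1)}$.

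Next take $K'=K_\ep$ with $\ep^{2/n-1}=L^{1/s}$. The matrix $A$ is still $\eta$-admissible. In $B_2$ we have $A=I+K_\ep$ and $f=0$. Lemmas~\ref{lm:plane} and~\ref{lm:cone} give
\[
 \cN_n(\eta)\ge c\,\ep^{\gamma}L^{1/s}EL^{-1/n}=\eta^{1+s-\frac sn-\frac{\gamma n}{n-2}+o(1)} .
\]
Letting $\gamma\to0$ completes the proof of (ii).

\emph{Step 3: $m=1$ and $p>n\ge3$.} Take $K'=0$, and fix $k$ so large that $4\nu\le1-n/p$. Lemma~\ref{lm:cone} and~\eqref{eq:data} give $\cN_p(CL^{1/s})\ge ce^{(1-n/p)L/2}$. This is~\eqref{eq:exp}.

\emph{Step 4: $m=2$, $n\ge3$ and $p>2$.} Take $A$ and $w$ from Lemma~\ref{lm:two} with $\gamma<1-n/p$. We truncate as in~\cite[Sec.~5]{Lan}. Let $u=\zeta w$, where $\zeta\in C_c^\infty(B_1)$ equals $1$ on $B_{1/2}$. Then $L_Au=\dv f$ with $f$ bounded. With $\chi$ as in Lemma~\ref{lm:cone}, the tensor $A_\ep=I+\chi(r/\ep)(A-I)$ is $C|\log\ep|^{1/s}$-admissible. The energy estimate gives
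\[
 \|T_{A_\ep}f-Du\|_{L^2}\le C\|Du\|_{L^2(B_{2\ep})}\le C\ep^{\gamma-1+n/2}.
\]
On the other hand, $\|Du\|_{L^2(B_{R\ep})}=c(R\ep)^{\gamma-1+n/2}$ for $R\ep<\frac12$, and the exponent is positive. For a large fixed $R$, we obtain $\|T_{A_\ep}f\|_{L^2(B_{R\ep})}\ge\ep^{\gamma-1+n/2}$. H\"older's inequality gives $\|T_{A_\ep}\|_p\ge c\ep^{\gamma-1+n/p}$, and~\eqref{eq:exp} follows again.

\emph{Step 5: conclusion.} We have proved~\eqref{eq:exp} for every $m$ and every $p>p_c$. For $p\ge p_2$, the lower bound in (i) is Proposition~\ref{pr:large}. For $p_1\le p\le p_2$, interpolation between $p'$ and $p$ gives $\cN_{p_1}\le2\cN_p$, and we use~\eqref{eq:exp} at $p_1$. \qed

\end{document}
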